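# A short proof of the fibered homomorphism and closure theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloomfield and Maruyama proved a homomorphism theorem for prop-categories and used it to characterize two logical closure operators, in analogy with theorems of Birkhoff and of Blok and Jónsson. We give short, self-contained proofs of these results in their original generality. Quantifying along arbitrary product diagrams removes the calculations with change-of-product isomorphisms, and the factorization of a morphism is obtained as an ordinary quotient of a many-sorted algebra, with no use of internal logic. We also show that one operator in the signature-independent closure theorem is redundant.

## 1. Introduction

Propositional logics can be studied in large families because their semantics is governed by a few theorems of universal algebra. For first-order logics, algebras may be replaced by Lawvere's hyperdoctrines [7], whose poset-valued form Pitts calls prop-categories [9]. Bloomfield and Maruyama [5] relax the usual adjointness conditions so as to admit nonclassical quantifiers and equality, and show that the basic theorems of universal algebra survive in the resulting category $\mathbf{FA}$.

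Their main results are Theorems 6–9 of [5]. The fibered homomorphism theorem factors a morphism through a quotient and says when one morphism factors through another. An $\mathbb{HSP}$ theorem, modeled on Birkhoff's [3], describes the models of the common theory of a class of structures. Two $\mathbb{USP}$ theorems, modeled on a result of Blok and Jónsson [4], describe the prop-categories that validate the consequence relation of a given class. We prove all four, assuming no result of [5].

The factorization in [5] passes through the internal logic of the domain, the equivalence of a prop-category with the classifying prop-category of that logic, and an image construction whose axioms are checked one at a time. We omit all three. Once the objects are fixed, a prop-category is a many-sorted algebra, and its axioms other than those on the order are identities. It can therefore be divided by a congruence. The other source of length in [5] is that morphisms preserve products only up to isomorphism. We attach a quantifier to every product diagram. Morphisms then commute with quantifiers exactly, and this can be tested on whichever diagram is convenient (Lemma 1). The same lemma shortens the passage between structures and morphisms, which we prove in full.

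These devices have precedents. Plotkin [10] treats first-order logic through varieties of many-sorted algebras. Closest to our approach, Abbadini and Guffanti [1, §2.1] present first-order Boolean doctrines over a fixed base as a many-sorted variety, with one quantifier for each product diagram. We apply their two ideas to quantifiers that need not be adjoints, and we include the hom-sets among the sorts so that the base is divided as well. Evaluating formulas at generalized elements is borrowed from Kripke–Joyal semantics [8, Ch. VI]. The definitions are those of [5]. The proof of the $\mathbb{HSP}$ theorem keeps the outline used there, which goes back to Birkhoff.

Sections 2–5 set up the semantics. Section 6 proves the homomorphism theorem and Section 7 the closure theorems.

## 2. First-Order Logics

We begin with the syntax. Fix a small set of quantifier symbols $\Omega$ and a small set of finitary connectives $\Diamond$, including a constant $e$ and a binary connective $\otimes$. Signatures and categories may be large, that is, may belong to a higher universe, unless we call them small.

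A **signature** $Sg$ consists of sorts and of typed function and relation symbols. Terms and formulas are written in a **context** $\Gamma=[x_1:\sigma_1,\dots,x_n:\sigma_n]$. Formulas are built from $R(\vec M)$ and $M=_\sigma N$ by connectives and quantifiers $\Omega_{y:\tau}$, up to renaming of bound variables. For a context $\Delta$, we let $\Omega_\Delta\phi$ be the result of quantifying its variables one after another. We write $t[\vec M]$ for simultaneous substitution in a term or formula $t$.

An **assertion** is an equation $M=N\ [\Gamma]$ or a sequent $\phi_1,\dots,\phi_n\vdash\psi\ [\Gamma]$, and a **theory** is a collection of assertions. A **logic** $\mathcal L$ gives, for each signature, a closure operator on theories. The closed theories are called **$\mathcal L$-theories**. The theories $T$ of the minimal logic $\mathcal L^m$ are those with the following properties.

- **(T1)** In each context, $=$ is an equivalence relation on the terms of each sort, and $\vdash$ is a preorder on formulas.
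- **(T2)** Suppose $T$ contains the equations $\vec M=\vec M'\ [\Delta]$, whose sorts are those of $\Gamma$. If it contains $N=N'\ [\Gamma]$, it contains $N[\vec M]=N'[\vec M']\ [\Delta]$. If it contains $\Phi\vdash\psi\ [\Gamma]$, it contains $\Phi[\vec M]\vdash\psi[\vec M']\ [\Delta]$.
- **(T3)** Connectives and quantifiers preserve $\dashv\vdash$.
- **(T4)** In an antecedent, $\alpha,\beta$ and $\alpha\otimes\beta$ are interchangeable, and $e$ may be inserted or deleted.

The weakening and one-variable substitution rules of [5] are instances of (T2), and they yield (T2) when iterated through fresh variables.

## 3. Prop-Categorical Semantics

This section defines $\mathbf{FA}$ and the interpretation of the syntax, in a form that is insensitive to the choice of product diagrams.

A **prop-category** $\mathbf A=(\mathcal C,P)$ is a category with designated finite products and a functor $P:\mathcal C^{op}\to\mathbf{Pos}$. We call $P(c)$ a **fiber** and its elements **predicates**, and we write $f^*$ for $P(f)$. The objects of $\mathbf{FA}$, which are the only prop-categories we consider, satisfy the following conditions.

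1. Each fiber is an algebra for the connectives, and each $f^*$ is a homomorphism.
2. There are designated predicates $Eq_c\in P(c\times c)$. For $f,g:u\to c$, put $Eq(f,g)=\langle f,g\rangle^*Eq_c$.
3. There are functions $\Omega_{b,c}:P(b\times c)\to P(b)$ with $h^*\Omega_{b,c}=\Omega_{b',c}(h\times \mathrm{id})^*$ for $h:b'\to b$.
4. Each fiber is a monoid under $\otimes$ and $e$.
5. $\Omega_{b,1}\pi_1^*=\mathrm{id}$ and $\Omega_{b,c\times d}\,a^*=\Omega_{b,c}\Omega_{b\times c,d}$, where $a:b\times(c\times d)\to(b\times c)\times d$ is the canonical isomorphism.
6. $Eq_1=e$, and $Eq(f,g)=Eq(\pi_1f,\pi_1g)\otimes Eq(\pi_2f,\pi_2g)$ for $f,g:u\to c\times d$.

Connectives and quantifiers need not be monotone.

For any product diagram $b\xleftarrow{p}w\xrightarrow{q}c$, define
$$\Omega_{p,q}=\Omega_{b,c}\circ(\langle p,q\rangle^{-1})^*:P(w)\to P(b).$$
For every isomorphism $h$ into $w$, we then have
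$$\Omega_{ph,qh}\circ h^*=\Omega_{p,q}.\tag{1}$$

A **premorphism** $F:(\mathcal C,P)\to(\mathcal D,Q)$ is a functor together with a natural family of monotone homomorphisms $P(c)\to Q(Fc)$, also written $F$. It **respects** a product diagram $(p,q)$ if $(Fp,Fq)$ is a product diagram and $F\Omega_{p,q}=\Omega_{Fp,Fq}F$ for every $\Omega$. A **morphism** is a premorphism that preserves terminal objects, respects the designated product diagrams, and satisfies
$$F\,Eq(f,g)=Eq(Ff,Fg).\tag{2}$$
Equation (2) follows by reindexing from its instances $(f,g)=(\pi_1,\pi_2)$. So this is the definition in [5], with the change-of-product isomorphisms absorbed into the notation.

**Lemma 1.** *A premorphism that respects one product diagram over $b,c$ respects all of them.*

*Proof.* Suppose $F$ respects $(p,q)$. Any other diagram is $(p',q')=(ph,qh)$ for an isomorphism $h$. Its image is a product diagram because $Fh$ is invertible. By (1) and naturality,
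$$F\circ\Omega_{p',q'}\circ h^*=F\circ\Omega_{p,q}=\Omega_{Fp,Fq}\circ F=\Omega_{Fp',Fq'}\circ F\circ h^*.$$
Now cancel the bijection $h^*$. ∎

Thus morphisms respect all product diagrams, and in particular they compose.

An **$Sg$-structure** $S$ in $\mathbf A$ assigns an object $S\sigma$ to each sort. Let $S\Gamma$ be the product of the $S\sigma_i$, bracketed to the left, with $S[\,]=1$. The structure also assigns an arrow $Sf:S\Gamma\to S\tau$ to each function symbol and a predicate $SR\in P(S\Gamma)$ to each relation symbol, where $\Gamma$ lists the argument sorts.

A **valuation** of $\Gamma$ is an arrow $v:u\to S\Gamma$, which we identify with its list of components $v_i$. Thus $(v,v')$ denotes the concatenation of two valuations with a common domain. Define
$$\begin{aligned}
\|x_i\|_v&=v_i, & \|M=_\sigma N\|_v&=Eq(\|M\|_v,\|N\|_v),\\
\|f(\vec M)\|_v&=Sf\circ\|\vec M\|_v, & \|\Diamond(\vec\phi)\|_v&=\Diamond(\|\vec\phi\|_v),\\
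\|R(\vec M)\|_v&=\|\vec M\|_v^*\,SR, & \|\Omega_{y:\tau}\phi\|_v&=\Omega_{u,S\tau}\|\phi\|_{(v\pi_1,\pi_2)}.
\end{aligned}$$

**Lemma 2.** *Let $v:u\to S\Gamma$ be a valuation.*

*(a) $\|M\|_{vh}=\|M\|_v\,h$ and $\|\phi\|_{vh}=h^*\|\phi\|_v$.*

*(b) $\|t[\vec M]\|_v=\|t\|_{\|\vec M\|_v}$ for each term or formula $t$.*

*(c) $\|\Omega_\Delta\phi\|_v=\Omega_{p,q}\|\phi\|_{(vp,q)}$ for each product diagram $(p,q)$ over $u,S\Delta$.*

*Proof.* Parts (a) and (b) are structural inductions in which only the quantifier step needs comment. In (a) this step is Condition 3, since $(v\pi_1,\pi_2)(h\times\mathrm{id})=(vh\pi_1,\pi_2)$. In (b) it holds because, for fresh $y$, the list $(\vec M,y)$ has value $(\|\vec M\|_v\pi_1,\pi_2)$ at $(v\pi_1,\pi_2)$.

By (a) and (1), the right side of (c) does not depend on the diagram, so we use the designated one. For empty $\Delta$, the claim follows from (a) and the first half of Condition 5. For one variable, it is the definition. Otherwise write $\Delta=[\Delta',y:\tau]$, $c=S\Delta'$ and $d=S\tau$. Let $v'$ be the valuation on $(u\times c)\times d$ given by $v$ and the projections to $c$ and $d$. By induction, Condition 5 and (a),
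$$\|\Omega_{\Delta'}\Omega_{y:\tau}\phi\|_v=\Omega_{u,c}\Omega_{u\times c,d}\|\phi\|_{v'}=\Omega_{u,c\times d}\|\phi\|_{v'a}.$$
Since $v'a=(v\pi_1,\pi_2)$, this proves (c). ∎

Write $\|t\|$ for the value at the identity of $S\Gamma$. By (a), this is the interpretation used in [5]. The structure $S$ **satisfies** an equation if $\|M\|=\|N\|$, and a sequent if $\|\phi_1\otimes\dots\otimes\phi_n\|\le\|\psi\|$, the empty product being $e$. By (a), the same relation then holds at every valuation.

The satisfied assertions form the theory $\operatorname{Th}(S)$, and $S$ is a **$T$-model** if $T\subseteq\operatorname{Th}(S)$. Each $\operatorname{Th}(S)$ is an $\mathcal L^m$-theory. Indeed, (T1) and (T3) hold because fibers are posets and the operations are functions, (T2) follows from Lemma 2(b), and (T4) follows from Condition 4.

For a class $\mathcal X\subseteq\operatorname{Ob}(\mathbf{FA})$, let $\operatorname{Spec}_{Sg}(\mathcal X)$ be the collection of theories of $Sg$-structures in members of $\mathcal X$. We write $T\vDash_{\mathcal X}T'$ if every $T$-model in a member of $\mathcal X$ is a $T'$-model. Thus $\vDash_{\mathcal X}$ is the logic whose closed $Sg$-theories are the intersections of members of $\operatorname{Spec}_{Sg}(\mathcal X)$.

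A logic $\mathcal L$ is **sound for $\mathbf A$ over $Sg$** if its consequences over $Sg$ hold in $\vDash_{\mathbf A}$. Equivalently, every member of $\operatorname{Spec}_{Sg}(\mathbf A)$ is an $\mathcal L$-theory. The prop-categories for which this holds over every signature form the full subcategory $\mathbf{FA}_{\mathcal L}$.

## 4. Classifying Prop-Categories

We now relate structures to morphisms. The **classifying prop-category** $\mathbf C_T$ of an $\mathcal L^m$-theory $T$ is defined as follows.

Its objects are contexts up to renaming, with concatenation as product. Its arrows are lists of terms modulo the equations of $T$. The fiber over $\Gamma$ consists of the formulas in $\Gamma$ modulo $\dashv\vdash$, ordered by $\vdash$. Composition and reindexing are substitution, the connectives act syntactically, and
$$\Omega_{\Gamma,\Delta}\phi=\Omega_\Delta\phi,\qquad Eq_\Gamma=\bigotimes_i(x_i=_{\sigma_i}x_i').$$

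These operations are well defined, and reindexing is monotone, by (T1)–(T3). The category and product laws, functoriality, and Conditions 1–3 and 5 already hold for the underlying expressions. Applying (T4) to sequents $\chi\vdash\chi$ gives Condition 4, and Condition 6 follows from it. Hence $\mathbf C_T\in\mathbf{FA}$.

For a morphism $F$ out of $\mathbf C_T$, let $\operatorname{Th}(F)$ consist of the equations with $FM=FN$ and the sequents with $F(\phi_1\otimes\dots\otimes\phi_n)\le F\psi$. Then $T\subseteq\operatorname{Th}(F)$, and $\operatorname{Th}(\mathrm{id})=T$ by (T4).

**Lemma 3.** *Let $F,F'$ be morphisms out of $\mathbf C_T$. Then $\operatorname{Th}(F)\subseteq\operatorname{Th}(F')$ if and only if $Ff=Fg$ implies $F'f=F'g$ for parallel arrows $f,g$, and $F\phi\le F\psi$ implies $F'\phi\le F'\psi$ for predicates in a common fiber.*

*Proof.* A product-preserving functor identifies two parallel lists of terms exactly when it identifies their corresponding entries. For predicates, the claim is the definition of $\operatorname{Th}$. ∎

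The next result is all we need of Theorems 4 and 5 of [5].

**Proposition 1.** *The theories of morphisms $\mathbf C_T\to\mathbf B$ are exactly the theories of $T$-models in $\mathbf B$.*

*Proof.* Given a $T$-model $S$, put
$$\bar S\Gamma=S\Gamma,\qquad \bar S\vec M=\|\vec M\|,\qquad \bar S\phi=\|\phi\|.$$
This is well defined and monotone because $S$ satisfies $T$, and it is a premorphism by Lemma 2(a),(b). It sends $[\,]$ to $1$. It sends the designated diagram over $\Gamma,\Delta$ to the evident product diagram with vertex $S[\Gamma,\Delta]$, and Lemma 2(c) with $v=\mathrm{id}$ says that it respects this diagram. Iterating Condition 6 gives $Eq(f,g)=\bigotimes_iEq(f_i,g_i)$ for $f,g:u\to S\Gamma$, which proves (2). So $\bar S$ is a morphism, and $\operatorname{Th}(\bar S)=\operatorname{Th}(S)$.

Conversely, given $F$, put $S\sigma=F[x:\sigma]$. The arrows $Fx_i$ are the components of an isomorphism $\alpha_\Gamma:F\Gamma\to S\Gamma$. Put
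$$Sf=F(f(\vec x))\circ\alpha_\Gamma^{-1},\qquad SR=(\alpha_\Gamma^{-1})^*F(R(\vec x)).$$
We show by induction that $\|t\|_{\alpha_\Gamma}=Ft$ for each term or formula $t$ in $\Gamma$.

For variables this is the definition of $\alpha_\Gamma$. If it holds for the entries of $\vec M:\Gamma\to\Delta$, then $\|\vec M\|_{\alpha_\Gamma}=\alpha_\Delta\circ F\vec M$. This gives the claim for $f(\vec M)=f(\vec x)\circ\vec M$ and for $R(\vec M)=\vec M^*R(\vec x)$. Equality is handled by (2), and connectives by the homomorphism property. Finally, $\alpha_{[\Gamma,y:\tau]}=(\alpha_\Gamma F\pi_1,F\pi_2)$, so Lemma 2(c) gives
$$\|\Omega_{y:\tau}\phi\|_{\alpha_\Gamma}=\Omega_{F\pi_1,F\pi_2}F\phi=F(\Omega_{y:\tau}\phi).$$
Since $\alpha_\Gamma$ is invertible, Lemma 2(a) yields $\operatorname{Th}(S)=\operatorname{Th}(F)\supseteq T$. ∎

## 5. Basic Constructions in $\mathbf{FA}$

Two constructions are needed. An **embedding** (a sub-prop-morphism in [5]) is a faithful morphism that is an order embedding on each fiber. Its domain is a **sub-prop-category** of its codomain.

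The **product** of a small family $(\mathbf B_i)$, possibly empty, has all its data and its order defined coordinatewise. The axioms for prop-categories and morphisms are checked coordinatewise. So the product lies in $\mathbf{FA}$, and morphisms $F_i:\mathbf A\to\mathbf B_i$ combine to a morphism $\langle F_i\rangle$ into it.

For morphisms $F,F_i$ out of $\mathbf C_T$, any morphism $H$ and any embedding $\iota$, the definitions give
$$\operatorname{Th}(HF)\supseteq\operatorname{Th}(F),\qquad \operatorname{Th}(\iota F)=\operatorname{Th}(F),\qquad \operatorname{Th}\langle F_i\rangle=\bigcap_i\operatorname{Th}(F_i).\tag{3}$$

**Proposition 2.** *Fix a signature $Sg$.*

*(a) $\operatorname{Spec}_{Sg}(\mathbf B)$ consists of the $\mathcal L^m$-theories $T$ over $Sg$ such that $\mathbf C_T$ embeds in $\mathbf B$.*

*(b) $\operatorname{Spec}_{Sg}(\prod_i\mathbf B_i)$ consists of the intersections $\bigcap_iT_i$ with $T_i\in\operatorname{Spec}_{Sg}(\mathbf B_i)$.*

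*Consequently, each $\mathbf{FA}_{\mathcal L}$ is closed under sub-prop-categories and products.*

*Proof.* By Lemma 3 with $F'=\mathrm{id}$, a morphism $F:\mathbf C_T\to\mathbf B$ is an embedding exactly when $\operatorname{Th}(F)=T$. So (a) follows from Proposition 1. For (b), a structure in a product is a family of structures in the factors, and values are computed coordinatewise. The last claim holds because embeddings compose and intersections of $\mathcal L$-theories are $\mathcal L$-theories. ∎

## 6. Fibered Homomorphism Theorem

The **kernel** of a morphism $F$ consists of three relations: $Fb=Fc$ on objects, $Ff=Fg$ on arrows, and $Fr\le Fs$ on predicates. In the last, $r$ and $s$ may lie in different fibers, provided these are sent to the same fiber. We write $\ker K\le\ker F$ for inclusion of all three relations. A morphism is **surjective** if it is surjective on objects, full, and surjective on each fiber.

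**Theorem 1 (Fibered Homomorphism Theorem [5, Theorem 6]).** *Let $F:\mathbf A\to\mathbf B$ be a morphism in $\mathbf{FA}$.*

1. *There is a factorization $F=\psi\epsilon$ in which $\epsilon:\mathbf A\to\mathbf I$ is surjective and bijective on objects, and $\psi$ is an embedding. If $\mathbf B\in\mathbf{FA}_{\mathcal L}$, then $\mathbf I\in\mathbf{FA}_{\mathcal L}$.*
2. *Let $K:\mathbf A\to\mathbf E$ be surjective. A morphism $H$ with $HK=F$ exists if and only if $\ker K\le\ker F$, and it is then unique.*

*Since $\mathbf{FA}_{\mathcal L}$ is full in $\mathbf{FA}$, both parts hold in $\mathbf{FA}_{\mathcal L}$.*

*Proof of Part 2.* If $HK=F$, the kernel inclusion is immediate, and surjectivity forces $H(Kx)=Fx$ for every object, arrow and predicate $x$. Conversely, if $\ker K\le\ker F$, this formula defines $H$ unambiguously and makes it monotone on fibers.

Once preimages of some objects of $\mathbf E$ are chosen, all arrows between those objects and all predicates over them lift along $K$. Hence $H$ preserves each operation that both $K$ and $F$ preserve: identities, composition, reindexing, connectives and $Eq(-,-)$. For example,
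$$H\,Eq(Kf,Kg)=HK\,Eq(f,g)=F\,Eq(f,g)=Eq(HKf,HKg).$$
It also sends the terminal object $K1$ to the terminal object $F1$.

Every pair of objects of $\mathbf E$ has the form $Kb,Kc$, and so carries the product diagram $(K\pi_1,K\pi_2)$. This is sent by $H$ to the product diagram $(F\pi_1,F\pi_2)$, and
$$H\,\Omega_{K\pi_1,K\pi_2}\,K=HK\,\Omega_{b,c}=F\,\Omega_{b,c}=\Omega_{F\pi_1,F\pi_2}\,HK.$$
Cancelling the surjection $K$ on the fiber over $b\times c$, we see that $H$ respects this diagram. By Lemma 1, $H$ is a morphism. ∎

*Proof of Part 1.* Regard the hom-sets and fibers of $\mathbf A$ as the sorts of an algebra. Its operations are identities, composition, projections, pairing, the arrows $!$ into $1$, reindexing, the connectives, the $\Omega_{b,c}$ and the $Eq_c$. Apart from the order axioms, the definition of $\mathbf{FA}$ consists of identities in these operations. They are the category laws, functoriality of $P$, Conditions 1–6, and the product laws
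$$\pi_i\langle f_1,f_2\rangle=f_i,\qquad\langle\pi_1h,\pi_2h\rangle=h,\qquad k=\;!\quad(k:c\to1).$$

Call two elements of the same sort equivalent if $F$ identifies them. This is a congruence, because for each operation the image of the result is determined by the images of the arguments. For pairing, this holds because $(F\pi_1,F\pi_2)$ is a product diagram. For quantifiers, it holds because $F\Omega_{b,c}=\Omega_{F\pi_1,F\pi_2}F$. For the remaining operations it is immediate.

The quotient $\mathbf I$ has the same objects as $\mathbf A$ and satisfies the same identities. Order its fibers by $[r]\le[s]$ if and only if $Fr\le Fs$. These are partial orders, and reindexing is monotone because it is monotone in $\mathbf B$. Thus $\mathbf I\in\mathbf{FA}$.

The quotient map $\epsilon$ is monotone and preserves all the operations, so it is a surjective morphism that is the identity on objects. Since $\ker\epsilon\le\ker F$, Part 2 gives $\psi$ with $\psi\epsilon=F$. By the definition of $\mathbf I$, the morphism $\psi$ is an embedding. The last claim follows from Proposition 2. ∎

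## 7. Algebraic Characterizations of the Closure Operators

We first close a class of structures under its common theory. Let $\mathbf C_{Sg}$ classify the least $\mathcal L^m$-theory over $Sg$. As in [5], let $\operatorname{Mod}^{\mathcal L}_{Sg}$ be the class of morphisms from $\mathbf C_{Sg}$ to objects of $\mathbf{FA}_{\mathcal L}$.

On subclasses of $\operatorname{Mod}^{\mathcal L}_{Sg}$, the operator $\mathbb P$ closes under forming $\langle F_i\rangle$. The operator $\mathbb S$ closes under passing from $\iota F$ to $F$, where $\iota$ is an embedding in $\mathbf{FA}_{\mathcal L}$. The operator $\mathbb H$ closes under passing from $F$ to $HF$, where $H$ is any morphism of $\mathbf{FA}_{\mathcal L}$. Put $\operatorname{Th}(\mathcal Y)=\bigcap_{F\in\mathcal Y}\operatorname{Th}(F)$.

**Theorem 2 ([5, Theorem 7]).** *Let $\mathcal L$ be a logic, $Sg$ a small signature and $\mathcal Y\subseteq\operatorname{Mod}^{\mathcal L}_{Sg}$. Then*
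$$\{F\in\operatorname{Mod}^{\mathcal L}_{Sg}:\operatorname{Th}(\mathcal Y)\subseteq\operatorname{Th}(F)\}=\mathbb{HSP}(\mathcal Y).$$

*Proof.* The inclusion $\supseteq$ follows from (3). For the converse, choose for each assertion $a\notin\operatorname{Th}(\mathcal Y)$ some $F_a\in\mathcal Y$ with $a\notin\operatorname{Th}(F_a)$. This family is small. Factor $\langle F_a\rangle=\psi\epsilon$ by Theorem 1. Then $\epsilon\in\mathbb{SP}(\mathcal Y)$, and $\operatorname{Th}(\epsilon)=\operatorname{Th}(\mathcal Y)$ by (3).

Suppose $\operatorname{Th}(\mathcal Y)\subseteq\operatorname{Th}(F)$. Since $\epsilon$ is injective on objects, its kernel relates only equal objects, parallel arrows, and predicates in a common fiber. So Lemma 3 gives $\ker\epsilon\le\ker F$, and Theorem 1 gives $F=H\epsilon$. ∎

Next we close a class $\mathcal X\subseteq\operatorname{Ob}(\mathbf{FA})$ under its consequence relation. Now $\mathbb S$ and $\mathbb P$ denote closure under sub-prop-categories and products. Let $\mathbb U_{Sg}(\mathcal X)$ consist of those $\mathbf B$ such that every $\mathbf C_T$ over $Sg$ that embeds in $\mathbf B$ belongs to $\mathcal X$. From here on all signatures are small, as in [5], and we put $\mathbb U(\mathcal X)=\bigcap_{Sg}\mathbb U_{Sg}(\mathcal X)$.

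**Theorem 3 ([5, Theorems 8 and 9]).** *The logic $\vDash_{\mathcal X}$ is sound for $\mathbf B$ over $Sg$ if and only if $\mathbf B\in\mathbb U_{Sg}\mathbb{SP}(\mathcal X)$. Consequently,*
$$\operatorname{Ob}(\mathbf{FA}_{\vDash_{\mathcal X}})=\mathbb{USP}(\mathcal X).$$

*Proof.* The closed $Sg$-theories of $\vDash_{\mathcal X}$ are the intersections of members of the small set $\operatorname{Spec}_{Sg}(\mathcal X)$. By Proposition 2(b), they form $\operatorname{Spec}_{Sg}(\mathbb P\mathcal X)$. Soundness over $Sg$ therefore means
$$\operatorname{Spec}_{Sg}(\mathbf B)\subseteq\operatorname{Spec}_{Sg}(\mathbb P\mathcal X).$$
By Proposition 2(a), the left side consists of the $T$ for which $\mathbf C_T$ embeds in $\mathbf B$, and the right side consists of the $T$ for which $\mathbf C_T\in\mathbb{SP}(\mathcal X)$. This proves the first claim. Intersecting over all signatures gives the second. ∎

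Theorem 9 of [5] assumes that all prop-categories are small. Our proof does not need this, and it applies unchanged if $\mathbf{FA}$ is so restricted. Under that assumption $\mathbb U$ can be dropped, just as classes of algebras closed under $\mathbb S$ and $\mathbb P$ are defined by implications of unbounded size [2]. The following supplement is our only use of the internal structure of [5, Proposition 1].

**Corollary 1.** *A small prop-category $\mathbf B$ lies in $\mathbb{USP}(\mathcal X)$ if and only if it lies in $\mathbb{SP}(\mathcal X)$.*

*Proof.* Embeddings compose, so $\mathbb{SP}(\mathcal X)\subseteq\mathbb{USP}(\mathcal X)$. Suppose $\mathbf B\in\mathbb{USP}(\mathcal X)$. Take its objects as sorts, with an $n$-ary symbol for each arrow out of, and each predicate over, each product $c_1\times\dots\times c_n$. Let $S$ interpret every symbol as itself, and put $T=\operatorname{Th}(S)$. Then $\bar S:\mathbf C_T\to\mathbf B$ is an embedding, so $\mathbf C_T\in\mathbb{SP}(\mathcal X)$. By the choice of symbols, $\bar S$ is bijective on hom-sets and an order isomorphism on fibers.

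Put $Jc=[x:c]$, and define $J$ on arrows and predicates by inverting these bijections, so that $\bar SJ=\mathrm{id}$. The fully faithful functor $\bar S$ reflects finite products, so $J$ preserves them. Each remaining equation required of a morphism holds for $J$, because it holds after applying $\bar S$. Thus $J$ embeds $\mathbf B$ in $\mathbf C_T$. ∎

## 8. Conclusion

The homomorphism theorem for prop-categories reduces to dividing a many-sorted algebra by a congruence and testing morphisms on a convenient product diagram. Syntax is needed only to translate between structures and morphisms. The particular form of Conditions 5 and 6 matters only in that translation. The quotient construction uses just the fact that they are identities, so it also preserves any further identities imposed on the quantifiers or on equality.
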